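\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Suppression of blow-up by strong gravity]{Suppression of supercritical chemotactic blow-up by strong gravity: sharp exponents and a critical mass set by curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parabolic-elliptic Keller-Segel system with sensitivity $n(1+n)^\alpha$ in a closed container, coupled by buoyancy to a Darcy, Stokes or low Reynolds number Navier-Stokes fluid. No flow is imposed, and the cell mass $M$ is conserved. We prove that for large gravity $A$ the density is bounded, uniformly in time and in $A$, in three situations: in a two- or three-dimensional layer, for $\alpha\le1$ and every mass; in any smooth planar domain, for $\alpha\le\frac13$ and every mass; and in any smooth three-dimensional domain, for $\alpha=0$ and $M<8\pi/\sqrt{\Gamma}$. Here $\Gamma$ is the largest Gauss curvature at a locally lowest or highest point of the container. For the J\"ager-Luckhaus signal law, the exponents $1,\frac13,0$ and the mass $8\pi/\sqrt\Gamma$ are shown to be optimal for such a bound.
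\end{abstract}

\maketitle

{\small {\bf Keywords:} Keller-Segel; Chemotaxis-fluid model; Buoyancy; Stratification; Critical mass; Suppression; Blow-up}

\section{Introduction}

Let $d\in\{2,3\}$, and let $\Omega$ be either a layer $\mathbb T^{d-1}\times(0,H)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$, or a smooth bounded domain in $\mathbb R^d$. In $\Omega$ we study the chemotaxis-fluid model
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
\partial_tn+u\cdot\nabla n=\Delta n-\nabla\cdot(\psi(n)\nabla c),\qquad \psi(n)=n(1+n)^\alpha,\\
\kappa(\partial_tu+u\cdot\nabla u)+\nabla P=\Delta u-Ane_d,\qquad\nabla\cdot u=0,\\
\partial_\nu n=\partial_\nu c=0,\quad u=0\quad\text{on }\partial\Omega .
\end{array}
\right.
\end{equation}
The unknowns $n,u,P$ are the cell density, the fluid velocity and the pressure. The parameters are the exponent $\alpha\ge0$, the strength of gravity (Rayleigh number) $A\ge1$, and the Reynolds number $\kappa\in[0,1]$. The value $\kappa=0$ gives the Stokes system. The chemoattractant $c$ solves either
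\begin{equation}\label{S1}
\Delta c+n-c=0
\end{equation}
or, as in J\"ager-Luckhaus \cite{JL},
\begin{equation}\label{S2}
\Delta c+n-\bar n=0,\qquad \bar n=\frac1{|\Omega|}\int_\Omega n\,dx,\qquad\int_\Omega c\,dx=0 .
\end{equation}
We also allow the fluid equation and its boundary condition to be replaced by Darcy's law
\begin{equation}\label{darcy}
u+\nabla P=-Ane_d,\qquad\nabla\cdot u=0,\qquad u\cdot\nu=0\ \text{ on }\partial\Omega,
\end{equation}
in which case we set $\kappa=0$. The initial density $n_{\rm in}\in C(\overline\Omega)$ is nonnegative and has mass $M>0$. If $\kappa>0$, a divergence-free initial velocity $u_{\rm in}\in H^1_0(\Omega)$ is prescribed. If $\kappa=0$, the symbol $u_{\rm in}$ is to be read as $0$.

We first recall some earlier work. Without the fluid, \eqref{sys} is the model of Patlak \cite{Patlak} and Keller-Segel \cite{KS}, with a density-dependent sensitivity of the kind introduced by Painter-Hillen \cite{PH}. It is mass critical for $d=2$, $\alpha=0$, and supercritical in all the other cases considered here. In the supercritical cases, solutions of arbitrarily small mass can blow up in a ball \cite{Nagai,WD}. A fixed buoyancy coupling need not remove the singularity, as Li-Zhou \cite{LZ} showed in $\mathbb R^3$.

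Strong imposed flows can remove it, as Kiselev-Xu \cite{KX} and Bedrossian-He \cite{BH} proved for $\alpha=0$. For coupled systems the following is known.

{\bf 2D case.} Near a strong Couette flow in $\mathbb T\times\mathbb R$, Zeng-Zhang-Zi \cite{ZZZ} obtained global solutions for $\alpha=0$. Wang-Wang-Zhang \cite{WWZ}, whose paper is our starting point, asked whether a moving fluid can also stabilize the supercritical model, and proved this for $\alpha=1$ and $M<2\pi/\sqrt3$. Related results near Couette flow treat diffusivities that grow with the density \cite{Wang} and the whole plane \cite{CWYZ}. When the fluid is driven only by the weight of the cells, the known suppression results concern $\alpha=0$. Hu-Kiselev-Yao \cite{HKY} proved global regularity for Darcy's law in a periodic channel at every coupling strength. Kiselev-Sarsam \cite{KSa} extended this to a large class of planar domains with connected horizontal sections. Hu \cite{Hu} treated the Navier-Stokes coupling in a channel for large $A$ and small $\kappa$.

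{\bf 3D case.} For $\alpha=0$, Cui-Wang-Wang-Wei \cite{CWWW} proved suppression near a strong Couette flow below a critical mass. For buoyancy alone, Hu-Kiselev \cite{HK} proved that strong gravity prevents blow-up if $n=0$ on $\partial\Omega$. In that setting the cells are lost through the boundary and the density decays to zero.

We know of no result on suppression by buoyancy alone in a supercritical case with conserved mass. This leads to the question:

{\it In a closed container, which supercritical singularities are suppressed by the flow that the cells themselves generate?}

The answer depends on the shape of the container. For a smooth bounded domain $\Omega\subset\mathbb R^3$, let $\Gamma_\Omega\ge0$ be the supremum of the Gauss curvature of $\partial\Omega$ over the points where the height $x_3$ has a local extremum on $\overline\Omega$. Set
\[
M_*(\Omega)=\frac{8\pi}{\sqrt{\Gamma_\Omega}}\in(0,\infty].
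\]
For a ball of radius $R$ this is $8\pi R$. Our main theorem holds for both signal laws and for all the fluid laws above.

\begin{theorem}\label{main}
Assume one of the following:
\begin{itemize}
\item[(i)] $\Omega$ is a layer, $d\in\{2,3\}$ and $0\le\alpha\le1$;
\item[(ii)] $\Omega\subset\mathbb R^2$ is a smooth bounded domain and $0\le\alpha\le\frac13$;
\item[(iii)] $\Omega\subset\mathbb R^3$ is a smooth bounded domain, $\alpha=0$ and $M<M_*(\Omega)$.
\end{itemize}
Then there are positive constants $K_\infty,A_1,\kappa_1$, depending only on $\Omega,\alpha,M$ and $\|n_{\rm in}\|_{L^\infty}$, such that for $A\ge A_1+\|u_{\rm in}\|_{L^2}^2$ and $0\le\kappa\le\kappa_1$ the solution satisfies
\[
\|n(t)\|_{L^\infty}\le K_\infty
\]
on its whole interval of existence. It is global for the Darcy and Stokes couplings, and for the Navier-Stokes coupling if $d=2$. For the Navier-Stokes coupling with $d=3$, it is global if also $\kappa(A+\|\nabla u_{\rm in}\|_{L^2})\le\kappa_1$.
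\end{theorem}

\begin{remark}
Case (i) contains the classical three-dimensional Keller-Segel equation. It also contains the sensitivity $n^2+n$ of \cite{WWZ}, now for every mass, in both dimensions and without a background flow. In (ii) and (iii) nothing is assumed about convexity, the horizontal sections, or the nondegeneracy of critical points of the height.
\end{remark}

None of the thresholds in Theorem \ref{main} can be raised.

\begin{theorem}\label{sharp}
Let $c$ be given by \eqref{S2}, and let $u_{\rm in}=0$ and $M>0$.
\begin{itemize}
\item[(a)] Let $\Omega$ be a layer and $\alpha>1$. Then there is a smooth positive $n_{\rm in}$ of mass $M$ for which the density blows up in finite time, for all $A$ and $\kappa$.
\item[(b)] Let $\Omega\subset\mathbb R^d$ be smooth, bounded, convex and centrally symmetric, with positive (Gauss) curvature at its lowest point. Assume that
\[
d=2,\ \alpha>\tfrac13,\qquad\text{or}\qquad d=3,\ \alpha>0,\qquad\text{or}\qquad d=3,\ \alpha=0,\ M>M_*(\Omega).
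\]
Then there are a smooth positive $n_{\rm in}$ of mass $M$ and a time $T_*$ with the following property. For every $K>0$, if $A$ is large enough and $\kappa$ is small enough, there is no solution on $[0,T_*]$ with $n\le K$.
\end{itemize}
\end{theorem}

\begin{remark}
For the Darcy and Stokes couplings, (b) says that the supremum of the density before time $T_*$ tends to infinity as $A\to\infty$. Thus strong gravity creates a critical mass in three dimensions, and for balls and ellipsoids it is exactly $M_*(\Omega)$. Part (a) is a one-dimensional blow-up of the type found in \cite{WD}. It is included because it comes from the same computation.
\end{remark}

\begin{remark}
The thresholds in (b) are thresholds for bounds uniform in $A$. We do not decide whether those solutions blow up for a fixed large $A$, and we do not treat $M=M_*(\Omega)$. As in \cite{Hu}, the Reynolds number has to be small. The constants $A_1,\kappa_1$ come from a compactness argument and are not explicit.
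\end{remark}

\noindent\textbf{Notations}:
\begin{itemize}
\item We write $x=(x',x_d)$ and $\nabla'=\nabla_{x'}$. After a translation, the range of $x_d$ on $\Omega$ is $(0,H)$. We set $V=|\Omega|$. The perimeter relative to $\Omega$ is denoted by $\Per$.
\item For $f\ge0$ and $\lambda\ge0$, set
\[
\mu_f(\lambda)=|\{f>\lambda\}|,\qquad \Phi_f(\lambda)=\int_\Omega(f-\lambda)_+dx .
\]
Then $\Phi_f'=-\mu_f$ a.e., and $\int_{\{f>\lambda\}}f\,dx=\Phi_f+\lambda\mu_f$.
\item We call $f\in H^1(\Omega)$ \emph{stratified} if $\nabla'f=0$. A \emph{slice} is a connected component of a set $\Omega\cap\{x_d=z\}$. The $(d-1)$-dimensional measure of a union $S$ of slices is written $|S|'$.
\item $X_K=\{f\in H^1(\Omega):\ 0\le f\le K,\ \int_\Omega f\,dx=M\}$.
\item Constants $C$ may change from line to line. They never depend on $A$, $\kappa$ or time.
\end{itemize}

Section \ref{sec2} explains the method and deduces Theorem \ref{main} from two propositions. Section \ref{sec3} contains the a priori estimates. The two propositions are proved in Sections \ref{sec4} and \ref{sec5}, and Theorem \ref{sharp} is proved in Section \ref{sec6}.

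\section{Key ideas and proof of Theorem \ref{main}}\label{sec2}

As in \cite{HKY,Hu}, the balance of potential energy shows that for large $A$ the density is nearly stratified in time average. The velocity is not bounded uniformly in $A$, and it may carry a large vertical flux. We therefore do not estimate the horizontal average of $n$. We estimate the quantities $\Phi_{n(t)}(\lambda)$, which incompressible transport does not change.

The following formal picture explains the thresholds. Let $a(s)$ be the area of the horizontal section that has volume $s$ below it. If the density is stratified and decreases with height, the mass $k(s,t)$ below this section should satisfy, for \eqref{S2},
\begin{equation}\label{reduced}
\partial_tk=a(s)^2\partial_s^2k+\psi(\partial_sk)(k-\bar ns).
\end{equation}
When $a(s)\sim s^{1-1/N}$, this is the radial Keller-Segel equation in dimension $N$, whose critical exponent is $\alpha=\frac2N-1$. A flat bottom gives $N=1$. A curved bottom in the plane gives $N=\frac32$, the formal dimension found by Kiselev-Sarsam \cite{KSa}. A curved bottom in space gives $N=2$ and $a(s)^2\approx4\pi s/\sqrt{\Gamma_\Omega}$, which leads to $M_*(\Omega)$.

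For $N<2$ there is no critical mass at the critical exponent; for fluid-free one-dimensional results of this type see \cite{CiF,CF}. Interpolation inequalities, as used in \cite{WWZ}, require a mass restriction at that exponent. We reach the endpoints by comparing $\Phi_{n(t)}$ with a barrier $B$, in the spirit of the symmetrization method of D\'iaz-Nagai \cite{DN}. The comparison is carried out through the energy functional
\begin{equation}\label{E}
E(t)=\frac12\int_{\lambda_0}^\infty\big(\Phi_{n(t)}(\lambda)-B(\lambda)\big)_+^2d\lambda .
\end{equation}
In this form it survives errors that are small only in time average.

Let $[0,T]$ be an interval of existence on which the bootstrap hypothesis
\begin{equation}\label{boot}
\|n(t)\|_{L^\infty}\le2K_\infty
\end{equation}
holds. In the next two propositions we assume (i), (ii) or (iii) of Theorem \ref{main}. By ``the data'' we mean $\Omega,\alpha,M,\|n_{\rm in}\|_{L^\infty}$.

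\begin{proposition}\label{prop1}
There is a constant $K_4$, depending only on the data, with the following property. For every $K_\infty$ there are $A_1,\kappa_1>0$, depending only on $K_\infty$ and the data, such that if $A\ge A_1+\|u_{\rm in}\|_{L^2}^2$, $\kappa\le\kappa_1$ and \eqref{boot} holds, then $\|n(t)\|_{L^4}\le K_4$ on $[0,T]$.
\end{proposition}

\begin{proposition}\label{prop2}
For every $K_4$ there is $K_\infty\ge\|n_{\rm in}\|_{L^\infty}$, depending only on $K_4$ and the data, such that $\|n(t)\|_{L^4}\le K_4$ on $[0,T]$ implies $\|n(t)\|_{L^\infty}\le K_\infty$ on $[0,T]$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $K_4$ from Proposition \ref{prop1}, then $K_\infty$ from Proposition \ref{prop2}, and then $A_1,\kappa_1$ from Proposition \ref{prop1}. Whenever \eqref{boot} holds on $[0,T]$, it improves to $\|n(t)\|_{L^\infty}\le K_\infty$. By continuity this bound holds as long as the solution exists. The statements on global existence follow from Lemma \ref{local} below, after decreasing $\kappa_1$ if necessary.
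\end{proof}

\section{A priori estimates}\label{sec3}

\subsection{Elliptic estimates and local theory}
Since $4>d$, elliptic regularity and the maximum principle give, for both signal laws and $n\ge0$,
\begin{equation}\label{ell}
\|\nabla c\|_{L^\infty}\le C\|n\|_{L^4},\qquad-\Delta c\le n .
\end{equation}

We use the standard local theory; compare \cite{HKY,Hu,W12}. There is a unique maximal solution on an interval $[0,T_{\max})$. It is classical for $t>0$, it conserves mass, and
\[
0\le n\in C(\overline\Omega\times[0,T_{\max}))\cap C^{2,1}(\overline\Omega\times(0,T_{\max})),\qquad u\in C([0,T_{\max});H^1_0)\ \text{ if }\kappa>0 .
\]
If $T_{\max}<\infty$, then $\|n\|_{L^\infty}+\kappa\|\nabla u\|_{L^2}$ is unbounded. This follows from the usual contraction argument. Its ingredients are \eqref{ell}, the Neumann semigroup bound $\|e^{t\Delta}\nabla\cdot F\|_{L^\infty}\le Ct^{-3/4}\|F\|_{L^6}$ for $t\le1$, and either the local $H^1$ theory of the Navier-Stokes equations or, if $\kappa=0$, the bound $\|u\|_{L^6}\le CA\|n\|_{L^\infty}$.

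\begin{lemma}\label{local}
Suppose $n\le K$ on $[0,T_{\max})$. Then $T_{\max}=\infty$ if $\kappa=0$, or if $d=2$, or if $\kappa(A+\|\nabla u_{\rm in}\|_{L^2})$ is small enough in terms of $\Omega$ and $K$.
\end{lemma}

\begin{proof}
The first case is immediate. The second is the global $H^1$ theory of the planar Navier-Stokes equations with bounded force. In the third case, let $\mathcal S$ be the Stokes operator. Testing with $\mathcal Su$ and using $\|u\cdot\nabla u\|_{L^2}\le C\|\nabla u\|_{L^2}\|\mathcal Su\|_{L^2}$ gives
\[
\kappa\frac d{dt}\|\nabla u\|_{L^2}^2+\big(1-C\kappa\|\nabla u\|_{L^2}\big)\|\mathcal Su\|_{L^2}^2\le CA^2K^2 .
\]
As long as the bracket is at least $\frac12$, we get $\|\nabla u\|_{L^2}\le\|\nabla u_{\rm in}\|_{L^2}+CAK$. Under the smallness condition this keeps the bracket above $\frac34$, so the bound persists.
\end{proof}

\subsection{Stratification estimates}
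Define the mechanical energy and its rate of supply by
\[
\mathcal H(t)=\frac\kappa{2A}\|u\|_{L^2}^2+\int_\Omega x_d\,n\,dx,\qquad
G(f)=-\int_\Omega\partial_df\,dx+\int_\Omega\psi(f)\,\partial_dc_f\,dx,
\]
where $c_f$ is the signal produced by $f$. The first integral in $G$ is a boundary integral of $f$. Hence $G$ is bounded on $X_K$. It is also sequentially continuous on $X_K$ for weak $H^1$ convergence.

Test the density equation with $x_d$ and the fluid equation with $u/A$. The terms $\int nu_d$ cancel, and
\begin{equation}\label{energy}
\mathcal H'+\frac1A\mathcal D(u)=G(n).
\end{equation}
Here $\mathcal D(u)=\|\nabla u\|_{L^2}^2$, except that $\mathcal D(u)=\|u\|_{L^2}^2$ for Darcy's law. In all cases $\|u\|_{L^2}^2\le C\mathcal D(u)$.

\begin{lemma}\label{strat}
Let $n\le K$ on $[0,T]$ and $A\ge\|u_{\rm in}\|_{L^2}^2$. Let $\varphi\in C_c^\infty(\Omega;\mathbb R^d)$ be divergence free. Then for every interval $I\subset(0,T)$ of length at most one,
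\[
\int_I\|\nabla n\|_{L^2}^2dt\le C,\qquad\int_I\Big(\int_\Omega n\varphi_d\,dx\Big)^2dt\le C_\varphi\big(A^{-\frac12}+\kappa\big).
\]
The constants depend only on $\Omega,\alpha,K$ and, in the second bound, on $\varphi$.
\end{lemma}

\begin{proof}
The first bound follows from $\frac d{dt}\|n\|_{L^2}^2+\|\nabla n\|_{L^2}^2\le\|\psi(n)\nabla c\|_{L^2}^2\le C$.

Since $\kappa\le1$, we have $A^{-1}\|u\|_{L^2}^2\ge\mathcal H-MH$ and $\mathcal H(0)\le1+MH$. So \eqref{energy} gives $0\le\mathcal H\le C$, and then
\begin{equation}\label{ubd}
\kappa\|u(t)\|_{L^2}^2\le CA,\qquad\int_I\|u\|_{L^2}^2dt\le CA .
\end{equation}
Put $\ell(t)=\int n\varphi_d\,dx$ and $r(t)=\int u\cdot\varphi\,dx$. Test the fluid equation with $\varphi$ and the density equation with $\varphi_d$, and move the derivatives onto the test functions. This gives
\[
|A\ell+\kappa r'|\le C\big(\|u\|_{L^2}+\kappa\|u\|_{L^2}^2\big),\qquad|\ell|\le C,\qquad|\ell'|\le C(1+\|u\|_{L^2}).
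\]
Multiply $A\ell+\kappa r'$ by $\ell$, integrate over $I$, and integrate $\kappa r'\ell$ by parts. By \eqref{ubd},
\[
A\int_I\ell^2dt\le C\int_I\big(\|u\|_{L^2}+\kappa\|u\|_{L^2}^2\big)dt+C\kappa\sup_I\|u\|_{L^2}\le C\big(A^{\frac12}+\kappa A\big).\qedhere
\]
\end{proof}

Call a functional $F:X_K\to[-\infty,\infty)$ \emph{admissible} if it is bounded above, is sequentially upper semicontinuous for weak $H^1$ convergence, and satisfies $F(f)\le0$ for all stratified $f\in X_K$. The next lemma transfers inequalities from stratified functions to solutions. A compactness argument at large buoyancy was used for a different purpose in \cite{HK}.

\begin{lemma}\label{transfer}
Let $F$ be admissible on $X_K$ and let $\eps>0$. There are $A_0,\kappa_0>0$, independent of $T$ and of the solution, with the following property. If $A\ge A_0+\|u_{\rm in}\|_{L^2}^2$, $\kappa\le\kappa_0$ and $n\le K$ on $[0,T]$, then there is a nonnegative $e\in L^1(0,T)$ with
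\[
F(n(t))\le e(t),\qquad\int_Ie\,dt\le\eps\quad\text{for all intervals }I\subset(0,T)\text{ of length at most one}.
\]
\end{lemma}

\begin{proof}
Take a countable subset of $C_c^\infty(\Omega)$ that is dense in $L^2(\Omega)$. For $\chi$ in this set and $i<d$, the fields $(\partial_d\chi)e_i-(\partial_i\chi)e_d$ are divergence free. Enumerate them as $\varphi^{(j)}$, and put $\ell_j(f)=\int f\varphi_d^{(j)}dx=\int\chi\,\partial_if\,dx$. If all $\ell_j(f)$ vanish, then $f$ is stratified.

We claim that for each $\eta>0$ there is an integer $J$ such that
\begin{equation}\label{static}
F(f)\le\eta\big(1+\|\nabla f\|_{L^2}^2\big)+J\sum_{j\le J}\ell_j(f)^2\qquad\text{for all }f\in X_K .
\end{equation}
Otherwise, for each $J$ some $f_J$ violates \eqref{static}. Since $F$ is bounded above, $(f_J)$ is bounded in $H^1$ and $\ell_j(f_J)\to0$ for each $j$. A weak limit point $f\in X_K$ is then stratified and satisfies $F(f)\ge\eta$, a contradiction.

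Let $e(t)$ be the right side of \eqref{static} at $f=n(t)$. By Lemma \ref{strat}, $\int_Ie\,dt\le C\eta+C_\eta(A^{-1/2}+\kappa)$. Choose first $\eta$, and then $A_0$ and $\kappa_0$.
\end{proof}

\subsection{Isoperimetric estimates for stratified functions}
On every coordinate box inside $\Omega$, a stratified $f$ is an absolutely continuous function of $x_d$. So $f$ is continuous in $\Omega$ and constant on slices. An absolutely continuous function on a compact interval takes almost every value only finitely often, and with nonzero derivative. Covering $\Omega$ by countably many boxes, we obtain
\begin{equation}\label{per}
\Per\{f>\lambda\}=|\{f=\lambda\}|'\qquad\text{for a.e. }\lambda .
\end{equation}

\begin{lemma}\label{iso}
Assume (i), (ii) or (iii) of Theorem \ref{main}. There are $\Lambda,s_0>0$, with $2\Lambda>M$ if $\alpha=0$, such that every stratified $f\ge0$ satisfies
\[
\big(\Per\{f>\lambda\}\big)^2\ge\Lambda\,\mu_f(\lambda)^{1-\alpha}\qquad\text{for a.e. $\lambda$ with }0<\mu_f(\lambda)\le s_0 .
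\]
\end{lemma}

\begin{proof}
Let $U=\{f>\lambda\}$ and $\Sigma=\{f=\lambda\}$, with $\lambda$ as in \eqref{per}. In a layer, $0<|U|<V$ forces $\Sigma$ to contain a slice. Hence $|\Sigma|'\ge(2\pi)^{d-1}$, and the lemma follows.

For a bounded domain we show that, for each $\eta>0$,
\begin{equation}\label{isogoal}
|U|\le C(|\Sigma|')^3\quad(d=2),\qquad|U|\le\Big(\frac{\sqrt{\Gamma_\Omega}}{4\pi}+\eta\Big)(|\Sigma|')^2\quad(d=3),
\end{equation}
provided $|U|$ and $|\Sigma|'$ are small enough. This suffices. Indeed, if $|\Sigma|'$ is not small, the conclusion holds once $s_0$ is small. For $d=2$ and $\alpha<\frac13$, decreasing $s_0$ makes $\Lambda$ as large as we wish. For $d=3$, the condition $M<M_*(\Omega)$ gives $2\Lambda>M$ when $\eta$ is small.

\textbf{Step I. Reduction to one slice.}
Let $\varrho$ be the signed distance to $\partial\Omega$, positive in $\Omega$. It is smooth in a fixed neighborhood of $\partial\Omega$. For small $\delta$ the set $\Omega_\delta=\{\varrho>\delta\}$ is connected. Suppose $|\Sigma|'<\delta^{d-1}$ and $|U|<|\Omega_\delta|$. A slice that meets $\Omega_\delta$ has measure at least $\delta^{d-1}$. Therefore $\Sigma$ misses $\Omega_\delta$, and then $f<\lambda$ on $\Omega_\delta$. Thus $U$ and $\Sigma$ consist of slices that miss $\Omega_\delta$. Call such slices shallow.

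Let $x$ lie on a shallow slice and put $b=|\nabla'\varrho(x)|$. Move horizontally from $x$ in the direction of $\nabla'\varrho(x)$ by a distance $\tau\le b/C_0$, where $C_0=C_0(\Omega)$ is large. By Taylor's formula, $\varrho$ increases by at least $b\tau/2$. So we stay in the slice, and $b^2\le2C_0\delta$. For small $\delta$ it follows that $|\partial_d\varrho|\ge\frac12$ on a ball of fixed radius about $x$. Hence the vertical line through $x$ reaches $\partial\Omega$ within distance $2\varrho(x)\le2\delta$ in one direction, and it reaches $\Omega_\delta$ within distance $2\delta$ in the other.

For a shallow slice $S$, let $\widehat S$ be the union of these short vertical segments from the points of $S$ to $\partial\Omega$. The vertical segment from a point of $U$ to $\Omega_\delta$ must cross $\Sigma$. So $U$ is covered by the sets $\widehat S$, where $S$ runs over the countably many slices in $\Sigma$. Since squares and cubes are superadditive, it is enough to prove \eqref{isogoal} with $(\widehat S,S)$ in place of $(U,\Sigma)$.

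\textbf{Step II. The volume of $\widehat S$.}
The sign of $\partial_d\varrho$ is constant on $S$. After a reflection we may assume that it is positive, so that $\widehat S$ lies below $S$. The length of the vertical segments is a smooth function on $S$ and tends to zero at the edge of $S$. Let $h\le2\delta$ be its maximum, and put the origin at the foot of a longest segment.

In a cylinder about the origin, of size independent of $S$, we have $\Omega=\{x_d>g(x')\}$ with $\|g\|_{C^3}\le C$. The slice $S$ lies at height $h$, and $g$ has a local minimum $g(0)=0$. Hence $\mathsf Q=D^2g(0)$ satisfies $0\le\mathsf Q\le C$, and $\det\mathsf Q\le\Gamma_\Omega$ if $d=3$. Given $\eps\in(0,\frac14)$, there is $r_\eps>0$, independent of $S$, with
\[
\tfrac12(\mathsf Q-\eps)x'\cdot x'\le g(x')\le\tfrac12(\mathsf Q+\eps)x'\cdot x'\qquad\text{for }|x'|\le r_\eps .
\]
For $\delta$ small in terms of $\eps$, the slice $S$ therefore contains $\{(\mathsf Q+\eps)x'\cdot x'<2h\}\times\{h\}$. If $d=2$, this gives $h\le C(|S|')^2$ and $|\widehat S|\le h|S|'\le C(|S|')^3$.

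If $d=3$, it gives
\[
2\pi h\le|S|'\sqrt{\det(\mathsf Q+\eps)} .
\]
Suppose first that the smaller eigenvalue of $\mathsf Q$ is at most $\sqrt\eps$. Then $|\widehat S|\le h|S|'\le C\eps^{1/4}(|S|')^2$. In the remaining case, $g>h$ on $\{|x'|=r_\eps\}$ for small $\delta$. The connected set $S$ then lies in $\{|x'|<r_\eps\}$, and
\[
|\widehat S|\le\int_{\mathbb R^2}\big(h-\tfrac12(\mathsf Q-\eps)x'\cdot x'\big)_+dx'=\frac{\pi h^2}{\sqrt{\det(\mathsf Q-\eps)}}\le\frac{(1+\sqrt\eps)^2}{1-\sqrt\eps}\,\frac{\sqrt{\Gamma_\Omega}}{4\pi}(|S|')^2 .
\]
Choosing $\eps$ small in terms of $\eta$ proves \eqref{isogoal}.
\end{proof}

\subsection{The barrier}

\begin{lemma}\label{barrier}
Let $\Lambda,s_0$ be as in Lemma \ref{iso}. There are $\lambda_0\ge\max\{\|n_{\rm in}\|_{L^\infty},M/s_0\}$ and a smooth positive function $B$ on $[\lambda_0,\infty)$, depending only on the data, such that
\[
B(\lambda_0)=M,\qquad\sigma:=-B'>0,\qquad B''>0,\qquad\int_{\lambda_0}^\infty\lambda^2B\,d\lambda<\infty,
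\]
and
\begin{equation}\label{super}
\frac{\Lambda\sigma^{1-\alpha}}{B''}>\psi(\lambda)(B+\lambda\sigma)\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}
\end{lemma}

\begin{proof}
We first find $\Lambda_1\in(0,\Lambda)$ and a smooth function $\xi$ on $[0,M]$, positive on $(0,M]$, such that
\[
\xi(0)=0,\qquad\xi'(0)\ge5,\qquad1+\xi'>0,\qquad\xi(r)^\alpha\big(1+\xi'(r)\big)\big(r+\xi(r)\big)\le\Lambda_1 .
\]
If $\alpha>0$, take $\xi(r)=5\eps r/(5r+\eps)$. Then $\xi\le\eps$ and $0\le\xi'\le5$. The last product is at most $6\eps^\alpha(M+\eps)$, which is less than $\Lambda$ for small $\eps$, whatever the value of $M$.

If $\alpha=0$, choose $L\in(M,2\Lambda)$ and $0<\eps<\min\{L-M,L/36\}$, and define $\xi$ by $r+\xi(r)=r\sqrt{L/(r+\eps)}$. The sign conditions hold, $\xi'(0)=\sqrt{L/\eps}-1>5$, and
\[
(1+\xi')(r+\xi)=\frac L2\Big(1-\frac{\eps^2}{(r+\eps)^2}\Big)\le\frac L2<\Lambda .
\]

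Now take $\lambda_0$ so large that also $(1+1/\lambda_0)^\alpha<\Lambda/\Lambda_1$, and solve
\[
\lambda B'=-\xi(B),\qquad B(\lambda_0)=M .
\]
The solution is positive and decreases to zero. Since $\xi(r)\ge4r$ for small $r$, we have $B=O(\lambda^{-4})$. With $\xi,\xi'$ evaluated at $B(\lambda)$, we have $\sigma=\xi/\lambda$ and $B''=\xi(1+\xi')/\lambda^2$. Therefore
\[
\frac{\Lambda\sigma^{1-\alpha}}{B''}=\frac{\Lambda\lambda^{1+\alpha}}{\xi^\alpha(1+\xi')}\ge\frac\Lambda{\Lambda_1}\lambda^{1+\alpha}(B+\lambda\sigma)>\psi(\lambda)(B+\lambda\sigma).\qedhere
\]
\end{proof}

\section{The estimate of $E(t)$ and proof of Proposition \ref{prop1}}\label{sec4}

\begin{proof}[Proof of Proposition \ref{prop1}]
Put $K=2\max\{K_\infty,\lambda_0\}$. For $0\le f\le K$ of mass $M$, define
\[
W_f=(\Phi_f-B)_+\ \text{ on }[\lambda_0,\infty),\qquad W_f=0\ \text{ on }(-\infty,\lambda_0),\qquad\Psi_f(r)=\int_0^rW_f\psi\,d\lambda .
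\]
Since $\Phi_f(\lambda_0)\le M=B(\lambda_0)$, the function $W_f$ is Lipschitz on $\mathbb R$, with constant $L_0=V+\sigma(\lambda_0)$. It is supported in $[\lambda_0,K]$ and bounded by $M$. In Steps I--III the constants may depend on $K$.

\textbf{Step I. The derivative of $E$.}
Let $W=W_{n(t)}$. The functional $E=\frac12\int W^2d\lambda$ of \eqref{E} is continuous on $[0,T]$, locally Lipschitz for $t>0$, and zero at $t=0$. Put $\Theta(r)=\int_0^rW\,d\lambda$. For a.e. $t$,
\[
E'=\int W(\lambda)\int_{\{n>\lambda\}}\partial_tn\,dx\,d\lambda=\int_\Omega\Theta(n)\,\partial_tn\,dx .
\]
The transport term contributes nothing, because $u$ is divergence free and tangent to $\partial\Omega$. The chemotactic term contributes $\int\nabla\Psi_n(n)\cdot\nabla c=\int\Psi_n(n)(-\Delta c)$. By \eqref{ell},
\begin{equation}\label{Eprime}
E'\le\mathcal R(n),\qquad\mathcal R(f):=-\int_\Omega W_f(f)|\nabla f|^2dx+\int_\Omega\Psi_f(f)f\,dx .
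\end{equation}

\textbf{Step II. Stratified densities.}
We claim that there are $\gamma,C_1>0$ such that every stratified $f\in X_K$ satisfies
\begin{equation}\label{key}
\mathcal R(f)\le-\gamma\int W_f\,d\lambda+C_1\int W_f^2\,d\lambda .
\end{equation}
Write $W=W_f$ and $\mu=\mu_f$. Put $J(s)=\sqrt\Lambda\,s^{(1-\alpha)/2}$ and $q=J(\sigma)/B''$. On $[\lambda_0,K]$ the functions $\sigma$ and $q$ are smooth and bounded away from zero. Almost everywhere on $\{W>0\}$,
\[
\Phi_f=B+W,\qquad\mu=\sigma-W',\qquad0<\mu\le M/\lambda_0\le s_0 .
\]
On this set Lemma \ref{iso} gives, almost everywhere,
\[
\Per\{f>\lambda\}\ge J(\mu)\ge J(\sigma)\min\Big\{1,\frac\mu\sigma\Big\}\ge J(\sigma)-C|W'| .
\]
Hence, by the coarea formula,
\begin{equation}\label{a1}
\int_\Omega(Wq)(f)\,|\nabla f|\,dx\ge\int WqJ(\sigma)\,d\lambda-C\int W|W'|\,d\lambda .
\end{equation}
Next, $(Wq^2)'=0$ a.e. on $\{W=0\}$. The layer cake formula and an integration by parts give
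\begin{equation}\label{a2}
\begin{aligned}
\int_\Omega(Wq^2)(f)\,dx&=\int(Wq^2)'\mu\,d\lambda=\int(Wq^2)'(\sigma-W')\,d\lambda\\
&\le\int Wq^2B''d\lambda-\int q^2|W'|^2d\lambda+C\int W|W'|\,d\lambda .
\end{aligned}
\end{equation}
Now use $|\nabla f|^2\ge2q(f)|\nabla f|-q(f)^2$ and $qJ(\sigma)=q^2B''=\Lambda\sigma^{1-\alpha}/B''$. From \eqref{a1} and \eqref{a2},
\begin{equation}\label{a3}
\int_\Omega W(f)|\nabla f|^2dx\ge\int W\frac{\Lambda\sigma^{1-\alpha}}{B''}d\lambda+\int q^2|W'|^2d\lambda-C\int W|W'|\,d\lambda .
\end{equation}
On the other hand, Fubini's theorem gives
\begin{equation}\label{a4}
\int_\Omega\Psi_f(f)f\,dx=\int W\psi\,(\Phi_f+\lambda\mu)\,d\lambda=\int W\psi\,(B+\lambda\sigma+W-\lambda W')\,d\lambda .
\end{equation}
Let $\gamma>0$ be the minimum over $[\lambda_0,K]$ of the difference between the two sides of \eqref{super}. Subtracting \eqref{a3} from \eqref{a4}, we get
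\[
\mathcal R(f)\le-\gamma\int W\,d\lambda-\int q^2|W'|^2d\lambda+C\int\big(W|W'|+W^2\big)d\lambda .
\]
Young's inequality yields \eqref{key}.

\textbf{Step III. Return to the solution.}
The functional
\[
F(f)=\mathcal R(f)+\gamma\int W_f\,d\lambda-C_1\int W_f^2\,d\lambda
\]
is bounded above on $X_K$. Let $f_j\rightharpoonup f$ in $H^1$, with $f_j\in X_K$. Then $f_j\to f$ in $L^2$, and $W_{f_j}\to W_f$ uniformly. The functions $\sqrt{W_{f_j}(f_j)}$ are bounded and converge in measure, so
\[
\sqrt{W_{f_j}(f_j)}\,\nabla f_j\rightharpoonup\sqrt{W_f(f)}\,\nabla f\quad\text{in }L^2 .
\]
Thus the first term of $\mathcal R$ is upper semicontinuous, and the other terms of $F$ are continuous. By \eqref{key}, $F$ is admissible.

Set $\delta=\min\{\gamma/(C_1+1),K^{-3}\}$ and $\eps=\delta^3/(12L_0)$. Let $A_1,\kappa_1$ be the constants given by Lemma \ref{transfer} for $F$ and $\eps$. As long as $\sup_\lambda W_{n(t)}\le\delta$, \eqref{Eprime} gives
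\[
E'\le-\gamma\int W\,d\lambda+C_1\int W^2d\lambda+e(t)\le-E+e(t).
\]
Hence $E\le\eps\sum_{j\ge0}\exp(-j)\le2\eps$. The Lipschitz bound gives $(\sup W)^3\le3L_0E\le\delta^3/2$. Since $\sup_\lambda W_{n(t)}$ is continuous in $t$ and vanishes initially, it stays below $\delta$ on $[0,T]$.

\textbf{Step IV. The $L^4$ bound.}
For $t\in[0,T]$,
\[
\int_\Omega n^4dx=12\int_0^K\lambda^2\Phi_{n(t)}\,d\lambda\le4M\lambda_0^3+12\int_{\lambda_0}^\infty\lambda^2B\,d\lambda+4K^3\delta .
\]
The last term is at most $4$, and $\lambda_0,B$ depend only on the data. This defines $K_4$ independently of $K_\infty$.
\end{proof}

\section{The $L^\infty$ estimate of the density and proof of Proposition \ref{prop2}}\label{sec5}

\begin{proof}[Proof of Proposition \ref{prop2}]
We use the Moser-Alikakos iteration, in which the velocity does not appear. Write $\psi(n)\nabla c=nb$ with $b=(1+n)^\alpha\nabla c$. Since $\alpha\le1$, \eqref{ell} gives $\|b\|_{L^4}\le C$. In this proof $C$ depends only on $K_4$ and $\Omega$.

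\textbf{Step I. The $L^p$ inequality.}
For $p\ge8$ and $f=n^{p/2}$,
\[
\frac d{dt}\|f\|_{L^2}^2+\frac{4(p-1)}p\|\nabla f\|_{L^2}^2=2(p-1)\int_\Omega fb\cdot\nabla f\,dx .
\]
We have $\|f\|_{L^2}^2\le C\|f\|_{L^4}\|f\|_{H^1}$ and $\|f\|_{L^4}\le\|f\|_{L^6}^{9/10}\|f\|_{L^1}^{1/10}$. The Sobolev and Young inequalities give
\[
\frac d{dt}\|f\|_{L^2}^2+2\|f\|_{H^1}^2\le Cp\,\|f\|_{H^1}^{\frac{19}{10}}\|f\|_{L^1}^{\frac1{10}}\le\|f\|_{H^1}^2+Cp^{20}\|f\|_{L^1}^2 .
\]

\textbf{Step II. Iteration.}
Let $m_j=\sup_{[0,T]}\|n\|_{L^{2^j}}$. Step I with $p=2^j$ yields
\[
m_j\le\max\Big\{(1+V)\|n_{\rm in}\|_{L^\infty},\ \big(C2^{20j}\big)^{2^{-j}}m_{j-1}\Big\},\qquad j\ge3 .
\]
We may take $C\ge1$. The product $\prod_j(C2^{20j})^{2^{-j}}$ converges and $m_2\le K_4$. So the $m_j$ are bounded in terms of $K_4$ and the data. Letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec6}

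To prove (b) we must show that the flow does not mix the cells more than \eqref{reduced} predicts. We do this with the available potential energy, a notion from the theory of stratified fluids \cite{WLRD}. A related relative energy was used in a different singular limit by Brenier-Cullen \cite{BC}. Throughout this section $c$ is given by \eqref{S2}.

For $s\in[0,V]$, let $z(s)$ be the height below which $\Omega$ has volume $s$. Let $a(s)$ be the area of the section at that height, so that $z'=1/a$. For bounded $f\ge0$ of mass $M$, let $f^*$ be its nonincreasing rearrangement on $(0,V)$, and put
\begin{equation}\label{kdef}
k(s)=\int_0^sf^*=\max\Big\{\int_\Omega\chi f\,dx:\ 0\le\chi\le1,\ \int_\Omega\chi\,dx=s\Big\},\qquad\tilde k(s)=k(s)-\bar ns .
\end{equation}
The function $k$ is concave, so $\tilde k\ge0$. For continuous $\zeta$ on $[0,V]$ with $0\le\zeta\le a$ and $\zeta(0)=\zeta(V)=0$, define
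\[
Y_\zeta(f)=\int_0^V\frac\zeta{a^2}\,k\,ds,\qquad R_\zeta(f)=\int_0^V\frac\zeta{a^2}\,\psi(f^*)\tilde k\,ds,\qquad Q_\zeta(f)=\int_0^\infty\zeta(\mu_f)\,d\lambda,
\]
\[
D_\zeta(f)=\int_{\{0<\mu_f<V\}}\frac{\zeta(\mu_f)}{a(\mu_f)^2}\big(\Per\{f>\lambda\}\big)^2d\lambda\in[0,\infty].
\]
If $\zeta$ is absolutely continuous, then $Q_\zeta=\int\zeta'f^*ds$. Thus $Y_\zeta'=R_\zeta-Q_\zeta$ is a weak form of \eqref{reduced}.

Rearrangement is an $L^1$ contraction and $1/a$ is integrable. Hence $Y_\zeta,R_\zeta,Q_\zeta$ are bounded and $L^1$-continuous on $X_K$. If $f_j\to f$ in $L^1$, then $\one_{\{f_j>\lambda\}}\to\one_{\{f>\lambda\}}$ in $L^1$ for all but countably many $\lambda$. By lower semicontinuity of the perimeter and Fatou's lemma, $D_\zeta$ is $L^1$-lower semicontinuous.

\subsection{The limit of strong gravity}
In this subsection $\Omega$ is as in Theorem \ref{sharp}(b). Then $a(0)=0$ and $a(s)=a(V-s)$. Moreover, $a'(s)$ is the logarithmic derivative of the section area with respect to height. By the Brunn-Minkowski inequality it is nonincreasing, so $a$ is concave.

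The available potential energy is
\begin{equation}\label{ape}
\mathcal A(f)=\int_\Omega x_df\,dx-\int_0^Vzf^*ds=\int_\Omega x_df\,dx-MH+Y_a(f).
\end{equation}
Put $z_\lambda=z(\mu_f(\lambda))$. The sets $\{f>\lambda\}$ and $\{x_d<z_\lambda\}$ have equal volume, so the layer cake formula gives
\begin{equation}\label{ape2}
\mathcal A(f)=\int_0^\infty\!\!\int_\Omega|x_d-z_\lambda|\,\big|\one_{\{f>\lambda\}}-\one_{\{x_d<z_\lambda\}}\big|\,dx\,d\lambda\ge0 .
\end{equation}

The first lemma is a rearrangement inequality of classical type; see \cite{MR,DN}.

\begin{lemma}\label{rearr}
Along any solution, $\frac d{dt}Y_\zeta(n)\le R_\zeta(n)-D_\zeta(n)$ for a.e. $t$.
\end{lemma}

\begin{proof}
Fix $t>0$ and put $j(\lambda)=-\int_{\{n>\lambda\}}\Delta n\,dx$. Both $\nabla n$ and $\Delta n$ vanish a.e. on each level set of $n$, so $j$ is continuous. Integration by parts gives $\int_\lambda^\infty j=\int_{\{n>\lambda\}}|\nabla n|^2dx$. In particular $j\ge0$. The coarea formula and the Cauchy-Schwarz inequality give
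\[
\Big(\int_\lambda^{\lambda+h}\Per\{n>r\}\,dr\Big)^2\le\big(\mu_n(\lambda)-\mu_n(\lambda+h)\big)\int_\lambda^{\lambda+h}j\,dr .
\]
Hence $(\Per\{n>\lambda\})^2\le|\mu_n'(\lambda)|\,j(\lambda)$ a.e. Since $n$ is continuous and $\Omega$ is connected, $n^*(\mu_n(\lambda))=\lambda$ for $\min n<\lambda<\max n$. Substitute $s=\mu_n(\lambda)$ and drop the singular part of $\mu_n$. This gives
\begin{equation}\label{flux}
\int_0^V\frac\zeta{a^2}\,j(n^*)\,ds\ge D_\zeta(n).
\end{equation}

The function $k(s,t)$ associated with $n(t)$ is locally Lipschitz in $t>0$, uniformly in $s$. Wherever $\partial_tk$ exists, it equals $\int\chi\,\partial_tn\,dx$ for any maximizer $\chi$ in \eqref{kdef}. Take $\chi=\one_{\{n>\lambda\}}+\vartheta\one_{\{n=\lambda\}}$, with $\lambda=n^*(s)$ and a suitable $\vartheta\in[0,1]$. Almost everywhere in $\Omega$,
\[
\chi\,u\cdot\nabla n=u\cdot\nabla(n-\lambda)_+,\qquad\chi\nabla\cdot\big((\psi(n)-\psi(\lambda))\nabla c\big)=\nabla\cdot\big((\psi(n)-\psi(\lambda))_+\nabla c\big).
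\]
Both expressions integrate to zero. Also $\int\chi(-\Delta c)\,dx=\tilde k$. Therefore $\partial_tk=-j(n^*)+\psi(n^*)\tilde k$. Multiply by $\zeta/a^2$, integrate in $s$ and use \eqref{flux}.
\end{proof}

\begin{lemma}\label{stratineq}
There is $C_2=C_2(K,\alpha)$ such that every stratified $f\in X_K$ satisfies
\[
Q_\zeta(f)\le D_\zeta(f),\qquad G(f)\le Q_a(f)-R_a(f)+C_2\mathcal A(f).
\]
\end{lemma}

\begin{proof}
By convexity of $\Omega$, $f$ is a function of $x_d$. Let $\hat f(s)$ be its value at height $z(s)$, and put $m(s)=\int_0^s\hat f\le k(s)$.

\textbf{Step I. Perimeter.}
Extend $a$ to $\mathbb R$ with period $V$. The extension equals $a(\operatorname{dist}(s,V\mathbb Z))$. Since $a$ is concave and nondecreasing on $[0,V/2]$ and vanishes at $0$, the extension is even and subadditive.

For a.e. $\lambda$, the set $\{\hat f>\lambda\}$ is a locally finite union of intervals in $(0,V)$. If $s_i$ are their endpoints in $(0,V)$, then $\Per\{f>\lambda\}=\sum_ia(s_i)$. The measure of $\{\hat f>\lambda\}\cap(\delta,V-\delta)$ is a finite signed sum of distinct points among $s_i,\delta,V-\delta$. The value of $a$ at this measure is therefore at most $\sum_ia(s_i)+2a(\delta)$. Letting $\delta\to0$ gives $a(\mu_f(\lambda))\le\Per\{f>\lambda\}$, which proves the first inequality.

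\textbf{Step II. Diffusion.}
Integrate by parts in the height, and then apply the Hardy-Littlewood inequality with the nonincreasing function $a'$:
\[
-\int_\Omega\partial_df\,dx=\int_0^Va'\hat f\,ds\le\int_0^Va'f^*ds=Q_a(f).
\]

\textbf{Step III. Chemotaxis.}
By the divergence theorem, the integral of $\partial_dc_f$ over the section at height $z(s)$ equals $-(m(s)-\bar ns)$. Hence
\begin{equation}\label{chem}
\int_\Omega\psi(f)\partial_dc_f\,dx+R_a(f)=\int_0^V\psi(\hat f)\frac{k-m}a\,ds+\int_0^V\big(\psi(f^*)-\psi(\hat f)\big)\frac{\tilde k}a\,ds .
\end{equation}
Since $\int(k-m)/a\,ds=\mathcal A(f)$, the first term on the right is at most $\psi(K)\mathcal A(f)$.

For the second term, define $b$ by $b(z(s))=\tilde k(s)/a(s)$. Then $b'(z(s))=\tilde k'-\tilde ka'/a$. We have $|\tilde k'|\le K$ and $\tilde k\le K\min\{s,V-s\}$. Concavity gives $|a'|/a\le1/\min\{s,V-s\}$. So $|b'|\le2K$. The second term in \eqref{chem} equals
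\[
\int_0^K\psi'(\lambda)\int_\Omega\big(b(x_d)-b(z_\lambda)\big)\big(\one_{\{x_d<z_\lambda\}}-\one_{\{f>\lambda\}}\big)dx\,d\lambda .
\]
By \eqref{ape2}, this is at most $2K\max_{[0,K]}\psi'\cdot\mathcal A(f)$. Together with Step II this proves the second inequality.
\end{proof}

We can now justify \eqref{reduced}.

\begin{proposition}\label{limit}
Let $n_{\rm in}$ be a nonincreasing function of $x_d$ and let $u_{\rm in}=0$. Fix $\zeta$ and $K,T,\eta>0$. If $A$ is large enough and $\kappa$ is small enough, then a solution with $n\le K$ on $[0,T]$ satisfies, for all $t\le T$,
\[
\mathcal A(n(t))\le\eta,\qquad\Big|Y_\zeta(n(t))-Y_\zeta(n_{\rm in})-\int_0^t(R_\zeta-Q_\zeta)(n)\,d\tau\Big|\le\eta .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{stratineq} and the continuity properties above, the functionals $Q_\zeta-D_\zeta$ and
\[
F_\zeta=\big(G-Q_a+R_a-C_2\mathcal A\big)+\big(Q_{a-\zeta}-D_{a-\zeta}\big)
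\]
are admissible on $X_K$. Apply Lemma \ref{transfer} to the maximum of $Q_\zeta-D_\zeta$, $F_\zeta$ and $F_0$. All three are bounded along the solution by a function $e\ge0$, and $\eps:=\int_0^Te\,dt$ is as small as we wish. By Lemma \ref{rearr}, $Y_\zeta'\le R_\zeta-Q_\zeta+e$. This gives the upper bound for $Y_\zeta(n(t))$.

For the lower bound, use \eqref{ape} to write
\[
Z_\zeta:=\frac\kappa{2A}\|u\|_{L^2}^2+\mathcal A(n)-Y_\zeta(n)=\mathcal H-MH+Y_{a-\zeta}(n).
\]
By \eqref{energy} and Lemma \ref{rearr},
\begin{equation}\label{Z}
Z_\zeta'\le G+R_{a-\zeta}-D_{a-\zeta}=F_\zeta+Q_\zeta-R_\zeta+C_2\mathcal A .
\end{equation}
With the weight $0$ in place of $\zeta$, this gives $Z_0'\le e+C_2Z_0$. The hypotheses on the data give $Z_0(0)=0$. Hence $0\le\mathcal A\le Z_0\le\eps\exp(C_2T)$.

Finally, $Y_\zeta=Z_0-Z_\zeta\ge-Z_\zeta$, with equality at $t=0$. Integrating \eqref{Z} gives
\[
Y_\zeta(n(t))\ge Y_\zeta(n_{\rm in})+\int_0^t(R_\zeta-Q_\zeta)(n)\,d\tau-\eps\big(1+C_2T\exp(C_2T)\big).\qedhere
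\]
\end{proof}

\subsection{Concentration at the bottom}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\alpha_c=1$ in case (a). In case (b), let $\alpha_c=\frac13$ if $d=2$ and $\alpha_c=0$ if $d=3$. Then
\begin{equation}\label{aup}
a(s)^2\le\Lambda_2\,s^{1-\alpha_c}\qquad\text{for small }s,
\end{equation}
with some $\Lambda_2>0$. In a layer this is trivial. In case (b) it follows from the Taylor expansion of $\partial\Omega$ at its lowest point. For $d=3$, the section at a small height $h$ has area $(2\pi+o(1))h/\sqrt{\Gamma_\Omega}$, and the volume below it is $(\pi+o(1))h^2/\sqrt{\Gamma_\Omega}$. So any $\Lambda_2>4\pi/\sqrt{\Gamma_\Omega}$ is allowed.

In the critical case $\alpha=\alpha_c=0$, $M>M_*(\Omega)$, choose $\Lambda_2$ and $M_1$ with $2\Lambda_2<M_1<M$. In all other cases $\alpha>\alpha_c$, and we put $M_1=M/2$.

\textbf{Step I. A virial inequality.}
Take $\zeta(s)=(\min\{s,2\delta-s\})_+$. For small $\delta$ we have $\zeta\le a$, because $a(s)/s\to\infty$ as $s\to0$. We claim that $\delta$ and $\gamma>0$ can be chosen so that, for all bounded $f\ge0$ of mass $M$,
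\begin{equation}\label{virial}
k(\delta)\ge M_1\quad\Longrightarrow\quad R_\zeta(f)-Q_\zeta(f)\ge\gamma .
\end{equation}
First, $Q_\zeta=\int\zeta'f^*ds\le k(\delta)$. Next, concavity gives $k(s)\ge M_1s/\delta$ on $(0,\delta)$. So $\tilde k\ge\theta k$ there, with $\theta=1-\bar n\delta/M_1$. By \eqref{aup},
\[
R_\zeta\ge\frac\theta{\Lambda_2}\,\mathcal I,\qquad\mathcal I:=\int_0^\delta s^{\alpha_c}k\,(k')^{1+\alpha}ds .
\]
In the critical case $\mathcal I=k(\delta)^2/2$. Then \eqref{virial} holds as soon as $\theta M_1>2\Lambda_2$, which is true for small $\delta$. If $\alpha>\alpha_c$, H\"older's inequality gives
\[
\Big(\frac{1+\alpha}{2+\alpha}\Big)^{1+\alpha}k(\delta)^{2+\alpha}=\Big(\int_0^\delta k^{\frac1{1+\alpha}}k'\,ds\Big)^{1+\alpha}\le\mathcal I\Big(\int_0^\delta s^{-\frac{\alpha_c}\alpha}ds\Big)^\alpha=C\delta^{\alpha-\alpha_c}\mathcal I .
\]
Hence $R_\zeta\ge M+1$ for small $\delta$, and \eqref{virial} holds with $\gamma=1$.

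\textbf{Step II. The initial density.}
Put
\[
\overline Y=M\int_0^V\frac\zeta{a^2}ds,\qquad\eta=\frac{M-M_1}3\int_0^\delta\frac s{a^2}ds,\qquad T_*=\frac{2\eta}\gamma .
\]
We always have $Y_\zeta\le\overline Y$. Also, $Y_\zeta>\overline Y-3\eta$ implies $k(\delta)\ge M_1$. Let $n_{\rm in}$ be a smooth, positive, nonincreasing function of $x_d$, of mass $M$, constant near $x_d=0$ and near $x_d=H$. By concentrating its mass near the bottom, we arrange that $Y_\zeta(n_{\rm in})>\overline Y-\eta$. None of these choices depends on $K$, $A$ or $\kappa$.

No solution on $[0,T_*]$ with this datum can satisfy
\begin{equation}\label{lower}
Y_\zeta(n(t))\ge Y_\zeta(n_{\rm in})+\int_0^t(R_\zeta-Q_\zeta)(n)\,d\tau-\eta\qquad\text{for all }t\le T_* .
\end{equation}
Indeed, as long as $Y_\zeta>\overline Y-3\eta$, \eqref{virial} and \eqref{lower} give $Y_\zeta(n(t))>\overline Y-2\eta+\gamma t$. By continuity this holds up to $T_*$, where it contradicts $Y_\zeta\le\overline Y$.

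\textbf{Step III. Conclusion.}
In case (b), fix $K$. By Proposition \ref{limit}, for large $A$ and small $\kappa$ a solution with $n\le K$ on $[0,T_*]$ would satisfy \eqref{lower}. This proves (b).

In case (a), uniqueness shows that $u=0$ and that $n,c$ depend only on $(x_d,t)$, the weight of the cells being balanced by the pressure. The function $\partial_dn$ solves a linear homogeneous parabolic equation, vanishes on $\partial\Omega$, and is nonpositive initially. So $\partial_dn\le0$, and $k(s,t)$ is the mass below height $z(s)$. Integrating the density equation over that region gives \eqref{reduced}. Hence $Y_\zeta'=R_\zeta-Q_\zeta$, and Step II shows that $T_{\max}\le T_*$. Since $u=0$, the density becomes unbounded at $T_{\max}$.
\end{proof}

\end{document}
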